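# A direct proof of the Lakzian–Sormani theorem on convergence away from a singular set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lakzian and Sormani studied metrics with a common lower Ricci bound that converge smoothly, and uniformly from below, away from a set of codimension two. Under diameter, area and volume hypotheses, they proved Gromov–Hausdorff convergence to the metric completion of the smooth limit. Their proof uses integral currents, hemispherical embeddings and Cheeger–Colding theory. We give a short proof from two elementary facts about lengths of curves and one application of the Bishop–Gromov inequality. It needs no orientation, diameter bound or area bound. We also give a short proof of their intrinsic flat theorem, and show that convergence from below cannot be dropped even for flat tori.

## 1. Introduction

### The theorem and its known proof

The main theorem of [LS], in its corrected form, is the following. All numbered references to [LS] are to arXiv version 4.

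**Theorem** ([LS, Theorem 1.2]). *Let $g_i$ be Riemannian metrics on a closed oriented manifold $M$, with a common lower Ricci bound. Let $S$ be a submanifold of codimension two. Suppose that $g_i\to g$ smoothly on compact subsets of $M\setminus S$, and that $g_i\ge(1-\delta_i)^2g$ on $M\setminus S$ with $\delta_i\to0$. Suppose that $M\setminus S$ is exhausted by connected precompact open sets $W_j$, with $\overline W_j\subset W_{j+1}$, and that*
$$\operatorname{diam}(M,g_i)\le D_0,\qquad \operatorname{Area}_{g_i}(\partial W_j)\le A_0,\qquad \operatorname{Vol}_{g_i}(M\setminus W_j)\le V_j,\quad V_j\to0 .$$
*Then $(M,g_i)$ converges in the Gromov–Hausdorff sense to the metric completion of $(M\setminus S,g)$.*

The proof in [LS] has three stages.

1. Hemispherical embeddings give an estimate for the intrinsic flat distance (Theorem 4.6).
2. An exhaustion argument with three iterated limits identifies the intrinsic flat limit (Section 5 and Theorem 1.3).
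3. Gromov's compactness theorem, a compactness theorem of Sormani and Wenger [SW], and Cheeger–Colding volume convergence show that the flat and Gromov–Hausdorff limits agree (Proposition 6.12).

Lakzian [L] followed the same route for singular sets with $\mathcal H^{n-1}(S)=0$. His paper predates the hypothesis $g_i\ge(1-\delta_i)^2g$, which was added to [LS] after Brian Allen found a counterexample to the original Theorem 1.3.

Several later results are related. Matveev and Portegies [MP] proved in general that the two limits agree for noncollapsing sequences with a lower Ricci bound, which addresses stage 3. Allen, Perales and Sormani [APS] obtain intrinsic flat convergence from a lower bound on the metrics, a diameter bound and volume convergence, when the limit metric is defined on all of $M$. Perales and Sormani [PS] treat monotone sequences, and [STY] applies their work to a singular limit. I know of no proof of the theorem above that avoids the intrinsic flat route.

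### What is new

Our setting is as follows.

- $M$ is a compact connected smooth manifold of dimension $n\ge2$.
- $S\subset M$ is closed with $\mathcal H^{n-1}(S)=0$, and $N=M\setminus S$.
- The $g_i$ are smooth Riemannian metrics on $M$, with distances $d_i$, open balls $B_i(x,r)$ and volumes $\operatorname{Vol}_i$.
- $g$ is a continuous Riemannian metric on $N$. Its distance $d$ is defined using curves in $N$, and $\overline N$ is the completion of $(N,d)$.

We use three hypotheses.

**(H1)** $g_i\to g$ uniformly on compact subsets of $N$.

**(H2)** $g_i\ge(1-\delta_i)^2g$ on $N$, where $\delta_i\to0$.

**(H3)** For every $\eta>0$ there is a compact $K\subset N$ such that $\operatorname{Vol}_i(M\setminus K)<\eta$ for all large $i$.

After discarding finitely many terms, we may assume $0\le\delta_i\le\frac12$.

**Theorem 1.** *Assume (H1)–(H3). Suppose that $M$ has no boundary and that $\operatorname{Ric}_{g_i}\ge-(n-1)\kappa\, g_i$ for a fixed $\kappa\ge0$. Then $\overline N$ is compact and*
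$$\sup_{N\times N}|d_i-d|\longrightarrow0 .$$
*In particular, $d_{GH}\big((M,d_i),\overline N\big)\to0$.*

This contains [LS, Theorem 1.2]. In that theorem $N=\bigcup_j W_j$ is open, connected and dense, so $S$ is closed and $M$ is connected. A submanifold of codimension two is $\mathcal H^{n-1}$-null, and (H3) holds with $K=\overline W_j$.

The main contribution is the proof of Theorem 1, which is all of Section 2. It uses no currents and no theory of limit spaces. The statement is also stronger, since the orientation, diameter and area hypotheses are gone. For the corrected theorem, this answers the question in [LS, Remark 3.15] of whether the area bound is needed. Examples 3.9 and 3.13 of [LS], which concern the diameter and area bounds, do not satisfy (H2).

The remaining sections are complements, and Theorem 1 does not depend on them. Section 3 proves the companion result [LS, Theorem 1.3], again without its diameter and area hypotheses.

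**Theorem 2.** *Assume (H1)–(H3), and let $M$ be oriented, possibly with boundary. Then $(M,g_i)$ converges in the intrinsic flat sense to the settled completion of $(N,g)$.*

Section 4 shows that [LS, Theorem 1.2] is false without (H2). Allen's example does not show this, because it has no uniform lower Ricci bound [LS, Remark 7.3]. Section 5 adapts our proof to the variant [LS, Theorem 6.10].

## 2. Proof of Theorem 1

The first two lemmas use no curvature assumption and allow $M$ to have boundary. For a submanifold of codimension two, the first is just general position. For $\mathcal H^{n-1}$-null sets it appears in [L, Section 3], also proved by projection.

**Lemma 3.** *The set $N$ is dense and connected. For $x,y\in N$, the distance $d_i(x,y)$ is the infimum of the $g_i$-lengths of curves in $N$ from $x$ to $y$.*

*Proof.* Since $S$ has zero volume, $N$ is dense.

Fix a convex coordinate chart and a point $p\in N$ in it. The radial projection $z\mapsto(z-p)/|z-p|$ is Lipschitz on the part of $S$ in the chart, so it maps that part to a null subset of the unit sphere. Hence the segment $[p,q]$ misses $S$ for almost every $q$ in the chart.

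Now join $x$ to $y$ by a polygon of $g_i$-length close to $d_i(x,y)$. Let its vertices be $x=p_0,\dots,p_\ell=y$, with $\ell\ge2$ and each edge a segment in a convex chart. Move $p_1,\dots,p_{\ell-1}$ slightly, one after another, so that each $[p_{k-1},p_k]$ misses $S$. When moving $p_{\ell-1}$, require also that $[p_{\ell-1},y]$ miss $S$. Each choice excludes only a null set. The new polygon lies in $N$, and its length is as close to the old length as we wish. ∎

Lemma 3 and (H2) give
$$(1-\delta_i)\,d\le d_i\qquad\text{on }N\times N. \tag{1}$$
In particular $d\le 2d_1$. Since $(M,d_1)$ is compact, $(N,d)$ is totally bounded, so $\overline N$ is compact. Put $D=\operatorname{diam}\overline N$.

**Lemma 4.** *Under (H1) and (H2), $d_i\to d$ uniformly on $K\times K$ for every compact $K\subset N$.*

*Proof.* Fix $\varepsilon>0$. Cover $K$ by finitely many compact coordinate balls in $N$ (half-balls at boundary points). Take them so small that any two points of a ball are joined inside it by a curve of $g$-length less than $\varepsilon$. Join each pair of centres $p,q$ by a curve in $N$ of $g$-length less than $d(p,q)+\varepsilon$.

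The union $K'$ of these balls and curves is compact. Any $x,y\in K$ are joined in $K'$, through the centres of their balls, by a curve of $g$-length less than $d(x,y)+5\varepsilon$. For large $i$ we have $g_i\le(1+\varepsilon)^2g$ on $K'$. Together with (1), this gives
$$(1-\delta_i)\,d\le d_i\le(1+\varepsilon)(d+5\varepsilon)\qquad\text{on }K\times K .$$
Since $d\le D$, the lemma follows. ∎

Let $v(r)$ be the volume of a ball of radius $r$ in the simply connected $n$-dimensional space of constant curvature $-\kappa$. The Bishop–Gromov inequality [P, Chapter 9] states that in a complete $n$-manifold with $\operatorname{Ric}\ge-(n-1)\kappa$,
$$\operatorname{Vol}B(x,r)\ge\frac{v(r)}{v(R)}\operatorname{Vol}B(x,R)\qquad(0<r\le R).$$
A standard consequence is that sets of almost full volume are almost dense. This idea also appears in [LS, Proposition 6.12]. We apply it directly to the manifolds $(M,g_i)$.

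**Lemma 5.** *Under the hypotheses of Theorem 1, for each $r\in(0,1)$ there is a compact $K\subset N$ such that, for all large $i$, every $x\in M$ satisfies $d_i(x,K)<r$.*

*Proof.* Fix a compact ball $K_0\subset N$. By (H1) there is $m>0$ with $\operatorname{Vol}_i(K_0)\ge m$ for all $i$. By (H3), choose a compact $K\subset N$ containing $K_0$ such that
$$\operatorname{Vol}_i(M\setminus K)<\frac{v(r)}{v(D+2)}\,m\qquad\text{for large }i. \tag{2}$$
By Lemma 4, the $d_i$-diameter of $K$ is at most $D+1$ for large $i$.

Suppose that, for such an $i$, some point has $d_i$-distance at least $r$ from $K$. Since $M$ is connected, some point $x$ has $d_i(x,K)=r$. Then $B_i(x,r)$ misses $K$, while $B_i(x,D+2)$ contains $K$. By Bishop–Gromov,
$$\operatorname{Vol}_i(M\setminus K)\ge\operatorname{Vol}_iB_i(x,r)\ge\frac{v(r)}{v(D+2)}\,m .$$
This contradicts (2). ∎

*Proof of Theorem 1.* Fix $r\in(0,1)$, take $K$ from Lemma 5, and let $i$ be large. Given $x,y\in N$, choose $x',y'\in K$ with $d_i(x,x')<r$ and $d_i(y,y')<r$. By (1), $d(x,x')<2r$ and $d(y,y')<2r$. The triangle inequality now gives
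$$\sup_{N\times N}|d_i-d|\le 6r+\sup_{K\times K}|d_i-d| .$$
The last term tends to zero by Lemma 4, and $r$ is arbitrary. So $d_i\to d$ uniformly on $N\times N$. Since $N$ is dense in both $(M,d_i)$ and $\overline N$,
$$d_{GH}\big((M,d_i),\overline N\big)\le\tfrac12\sup_{N\times N}|d_i-d|\longrightarrow0. \qquad ∎$$

## 3. Intrinsic flat convergence

### Definitions and standard facts

We use two basic facts about integral currents in metric spaces [AK].

- A compact oriented Riemannian manifold $P$, possibly with corners, defines an integral current $[P]$. Its mass $\mathbf M([P])$ is the volume of $P$, and $\partial[P]=[\partial P]$.
- Push-forward by a Lipschitz map preserves integral currents and commutes with $\partial$. Push-forward by a 1-Lipschitz map does not increase mass.

We also use McShane's theorem [Mc]: a real 1-Lipschitz function $f$ on a subset $E$ of a metric space has the 1-Lipschitz extension $z\mapsto\inf_{e\in E}\big(f(e)+\operatorname{dist}(z,e)\big)$. Applied to each coordinate, it extends 1-Lipschitz maps into $\ell^\infty$.

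Call a connected oriented manifold with a continuous Riemannian metric *admissible* if its completion $X$ is compact and integration over the manifold defines an integral current $T$ on $X$. The mass measure of $T$ is then the Riemannian volume. The *settled completion* is the set of points of $X$ where this measure has positive lower $n$-density, equipped with $T$.

The intrinsic flat distance $d_{\mathcal F}$ between two such spaces [SW] is the infimum of $\mathbf M(A)+\mathbf M(B)$. The infimum is over distance-preserving maps $u_1,u_2$ into a common complete metric space, and over integral currents $A,B$ in that space with
$$u_{1\#}T_1-u_{2\#}T_2=A+\partial B .$$

### An estimate without hemispheres

**Proposition 6.** *Let $(N_k,G_k)$, $k=1,2$, be admissible $n$-manifolds with distances $\rho_k$ and settled completions $N_k'$. Let $U$ be a compact oriented $n$-manifold with boundary, smoothly embedded in both by orientation-preserving maps. Suppose that $\varepsilon\ge0$, $\lambda>0$ and $R>0$ satisfy:*

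- *$(1+\varepsilon)^{-2}G_1\le G_2\le(1+\varepsilon)^2G_1$ on $U$;*
- *$|\rho_1-\rho_2|\le\lambda$ on $U\times U$;*
- *each component of $U$ has diameter at most $R$ for both $\rho_1$ and $\rho_2$.*

*Put $L=\sqrt{\lambda(R+\lambda/4)+(\varepsilon^2+2\varepsilon)R^2}$. Then*
$$d_{\mathcal F}(N_1',N_2')\le\sum_{k=1}^2\Big[\frac L2\big(\operatorname{Vol}_{G_k}(U)+\operatorname{Area}_{G_k}(\partial U)\big)+\operatorname{Vol}_{G_k}(N_k\setminus U)\Big].$$

For such domains this sharpens the flat estimate of [LS, Theorem 4.6]. The coefficient there is $2\bar h+a$, and in that notation $L/2\le\bar h/\sqrt2$.

The Pythagorean choice of height comes from [LS], and the use of Lipschitz extensions into $\ell^\infty$ comes from [SW, Section 5]. The simplification is that the filling cylinder only needs a 1-Lipschitz map into the ambient space.

*Proof.* Let $X_k$ be the completion of $N_k$, with current $T_k$. Extend $\rho_1$ and $\rho_2$ to $X_1\sqcup X_2$ by
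$$\rho(x,y)=\inf_{z\in U}\big(\rho_1(x,z)+\lambda/2+\rho_2(z,y)\big)\qquad(x\in X_1,\ y\in X_2).$$
This is a metric because $|\rho_1-\rho_2|\le\lambda$ on $U\times U$; it is the standard gluing in [BBI, Theorem 7.3.25]. Embed this compact space isometrically in $\ell^\infty$. We obtain distance-preserving maps $u_k:X_k\to\ell^\infty$ with $\|u_1-u_2\|\le\lambda/2$ on $U$.

Let $C=[0,L]\times U$. Give its lower half the metric $dt^2+G_1$ and its upper half the metric $dt^2+G_2$. On each component of $C$, use the length distance obtained by concatenating curves in the two halves. Define $H$ on the two ends of $C$ by
$$H(0,x)=u_1(x),\qquad H(L,x)=u_2(x).$$

We claim that $H$ is 1-Lipschitz on the ends of each component. Consider a curve from $(t,x)$ to $(t',y)$, where $t,t'\in\{0,L\}$.

If the curve misses the middle level, it stays in one half and $t=t'$. For the corresponding $k$, its length is at least $\rho_k(x,y)=\|u_k(x)-u_k(y)\|$.

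Otherwise its total vertical variation is at least $L$. Let $s=\rho_k(x,y)\le R$ be the larger of $\rho_1(x,y)$ and $\rho_2(x,y)$. The metrics on both halves dominate $dt^2+(1+\varepsilon)^{-2}G_k$. So the square of the length is at least
$$L^2+\frac{s^2}{(1+\varepsilon)^2}\ \ge\ \lambda\Big(s+\frac\lambda4\Big)+s^2=\Big(s+\frac\lambda2\Big)^2 .$$
Since $\|H(t,x)-H(t',y)\|\le s+\lambda/2$, the claim follows.

By McShane's theorem, extend $H$ to a map $C\to\ell^\infty$ that is 1-Lipschitz on each component. Put
$$B=-H_\#[C],\qquad A=u_{1\#}\big(T_1-[U]\big)-u_{2\#}\big(T_2-[U]\big)-H_\#\big[[0,L]\times\partial U\big].$$
These are integral currents. Since
$$\partial[C]=[\{L\}\times U]-[\{0\}\times U]-\big[[0,L]\times\partial U\big],$$
we have $A+\partial B=u_{1\#}T_1-u_{2\#}T_2$. Estimating the masses on the two halves of $C$ separately gives
$$\mathbf M(B)\le\frac L2\sum_k\operatorname{Vol}_{G_k}(U),\qquad \mathbf M(A)\le\sum_k\Big[\operatorname{Vol}_{G_k}(N_k\setminus U)+\frac L2\operatorname{Area}_{G_k}(\partial U)\Big]. \qquad ∎$$

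### Proof of Theorem 2

By (1), the identity of $N$ extends to a Lipschitz map $F:(M,d_1)\to\overline N$. Since $S$ has zero volume, the integral current $F_\#[M]$ is integration over $N$. Thus $(N,g)$ is admissible. Let $N'$ be its settled completion.

Fix $\eta>0$ and take $K$ from (H3). Choose a compact smooth domain $U\subset N\setminus\partial M$ with $\operatorname{Vol}_g(K\setminus U)<\eta$. By (H1) and (H3), $\operatorname{Vol}_i(M\setminus U)<2\eta$ for large $i$. By (H2), it follows that $\operatorname{Vol}_g(N\setminus U)\le2\eta$.

For large $i$, apply Proposition 6 to $(M,g_i)$ and $(N,g)$ with this fixed $U$. By (H1) and Lemma 4, we may take $\varepsilon_i\to0$, $\lambda_i\to0$ and $R=D+1$. Hence $L_i\to0$. The $g_i$-volume of $U$ and the $g_i$-area of $\partial U$ converge by (H1), so they are bounded in $i$. Therefore
$$\limsup_{i\to\infty}d_{\mathcal F}\big((M,g_i),N'\big)\le4\eta .$$
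Since $\eta$ is arbitrary, the theorem follows. ∎

No uniform area bound is needed, because $U$ is fixed before $i\to\infty$.

## 4. Convergence from below cannot be dropped

**Proposition 7.** *In every dimension $n\ge2$ there are mutually isometric flat metrics on the torus that satisfy all hypotheses of [LS, Theorem 1.2] except (H2), and for which its conclusion fails.*

The idea is to choose coordinates in which a slit becomes a point. A slit torus appears among the examples of [L], and degenerating changes of coordinates appear in [LS, Example 3.7].

*Proof.* Let $M$ be the square $[-5,5]^2$ with opposite sides identified, and let $g_0$ be its flat metric. Put $S=\{0\}$ and $I=[-1,1]\times\{0\}$. Choose a smooth $\chi:M\to[0,1]$ that equals $1$ on the unit disc, is supported in the disc of radius $4$, and has $|\nabla\chi|\le\frac12$. Define
$$\varphi_t(x,y)=\Big(x+\frac{\chi(x,y)\,x}{\sqrt{x^2+y^2+t^2}},\ y\Big).$$
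Wherever $x^2+y^2+t^2>0$, the $x$-derivative of the first component is
$$1+\frac{x\,\partial_x\chi}{\sqrt{x^2+y^2+t^2}}+\frac{\chi\,(y^2+t^2)}{(x^2+y^2+t^2)^{3/2}}\ \ge\ \frac12 .$$
Also, $\varphi_t$ is the identity near the sides of the square. So for $t>0$ it is a diffeomorphism of $M$.

For $t=0$, each horizontal circle with $y\ne0$ is still mapped bijectively onto itself. On $y=0$ the first component is $x+\chi\operatorname{sign}x$. Hence $\varphi_0$ is a diffeomorphism from $M\setminus S$ onto $M\setminus I$.

Set $g_i=\varphi_{1/i}^*g_0$ and $g=\varphi_0^*g_0$. Then $g_i\to g$ smoothly on compact subsets of $M\setminus S$. Each $(M,g_i)$ is isometric to $(M,g_0)$, so the curvature and diameter hypotheses hold.

Let $W_j$ be the complement of the closed disc of radius $1/j$. For $t>0$, the map $\varphi_t$ takes this disc onto a filled ellipse with one semi-axis at most $2$ and the other equal to $1/j$. Hence
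$$\operatorname{Length}_{g_i}(\partial W_j)\le4\pi,\qquad \operatorname{Vol}_i(M\setminus W_j)\le2\pi/j .$$

However, $(M\setminus S,g)$ is isometric to the slit torus $M\setminus I$ with its length distance. Its completion is a compact surface whose boundary consists of the two sides of the slit. It is therefore not isometric to $(M,g_0)$, which is the Gromov–Hausdorff limit.

For $n>2$, take the product with a fixed flat $(n-2)$-torus. ∎

## 5. Uniformly well embedded exhaustions

In [LS, Theorem 6.10], the set $S$ is an arbitrary closed set. The codimension hypothesis and (H2) are replaced by
$$\limsup_{j\to\infty}\,\limsup_{k\to\infty}\,\limsup_{i\to\infty}\ \sup_{W_j\times W_j}\big|d_{(W_k,g_i)}-d_i\big|=0,$$
where $d_{(W_k,g_i)}$ is the length distance of $g_i$ in $W_k$. By (H1), $\liminf_i d_{(W_k,g_i)}\ge d$ on $W_k\times W_k$. So this condition implies
$$\liminf_{i\to\infty}d_i(x,y)\ge d(x,y)\qquad\text{for all }x,y\in N. \tag{3}$$
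That theorem is therefore contained in the following statement.

**Proposition 8.** *Let $M$ be closed and connected, and let $S$ be any closed set whose complement $N$ is nonempty and connected. Assume (H1), (H3), (3), a common lower Ricci bound, and $\operatorname{diam}(M,g_i)\le D$. Then $\overline N$ is compact, equals the settled completion of $N$, and is the Gromov–Hausdorff limit of $(M,d_i)$.*

*Proof.* By (3), $d\le D$. The upper bound for $d_i$ in Lemma 4 used only (H1). In the notation of that proof, for large $i$ we also have
$$d_i(x,y)\ge d_i(p,q)-2\varepsilon(1+\varepsilon),$$
where $p,q$ are the centres of balls containing $x,y$. Applying (3) to the finitely many pairs of centres gives the matching lower bound. So the conclusion of Lemma 4 holds, and the proof of Lemma 5 applies unchanged.

Take $r$ and $K$ as in Lemma 5. For $x\in N$, uniform convergence of the distances on $K\cup\{x\}$ gives $d(x,K)\le r$. Since $r$ is arbitrary, $\overline N$ is compact. For large $i$, the set $K$ is $r$-dense in both spaces, so
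$$d_{GH}\big((M,d_i),\overline N\big)\le 2r+\tfrac12\sup_{K\times K}|d_i-d| .$$
This proves Gromov–Hausdorff convergence.

Finally, let $x\in N$ and $0<r<1$, and take $m$ as in Lemma 5. Bishop–Gromov gives $\operatorname{Vol}_iB_i(x,r)\ge m\,v(r)/v(D+2)$. For each compact $K\subset N$ we have $B_i(x,r)\cap K\subset B_d(x,2r)\cap K$ for large $i$. Hypotheses (H1) and (H3) then yield
$$\operatorname{Vol}_gB_d(x,2r)\ge m\,v(r)/v(D+2).$$
Every ball of radius $3r$ in $\overline N$ contains such a ball. So every point of $\overline N$ has positive lower density. ∎
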